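\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\modC}{\mathbf{mod}}
\newcommand{\projC}{\mathbf{proj}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\W}{\mathcal W}

\title[$\tau$-tilting finite orders]{$\tau$-tilting finite orders and blocks with normal defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\tau$-tilting finite algebras among the central fibres of non-singular orders of arbitrary dimension. These fibres include reduced enveloping algebras of restricted Lie algebras, restricted rational Cherednik algebras and twisted skew group algebras of coinvariant algebras. A connected basic non-singular order turns out to be $\tau$-tilting finite if and only if it consists of all matrices over a local ring which are upper triangular modulo one normal element. In every other case some integer vector is not a $g$-vector, so Demonet's conjecture and the second brick-Brauer--Thrall conjecture hold for all of these fibres. We then consider blocks, principal or not, with a normal defect group $D$, at primes larger than the order of the inertial quotient. Such a block is $\tau$-tilting finite if and only if it is tilting-discrete, if and only if $[D,E_\alpha]$ is cyclic. Here $E_\alpha$ is generated by the elements of the inertial quotient which are regular for the K\"ulshammer--Puig class.
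\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The support $\tau$-tilting modules of Adachi, Iyama and Reiten~\cite{AIR} parametrize the two-term silting complexes over a finite-dimensional algebra $A$. If there are only finitely many, then $A$ is called $\tau$-tilting finite. This happens exactly when $A$ has finitely many bricks~\cite{DIJ}, and it is the basic condition in the criterion of Aihara and Mizuno~\cite{AM} for mutation to reach all silting complexes.

Eisele, Janssens and Raedschelders~\cite{EJR} proved that two-term silting theory is unaffected by factoring out central elements of the radical. They showed that tame blocks of finite groups are $\tau$-tilting finite. They also obtained wild examples, by tensoring a block of finite or tame type with the group algebra of a $p$-group. This raises the question of which algebras, and in particular which blocks, are $\tau$-tilting finite. A second question was asked by Demonet~\cite[Question 3.49]{De} and is now treated as a conjecture: if every integer vector is the $g$-vector of a two-term presilting complex, must $A$ be $\tau$-tilting finite? By work of Mousavand and Paquette~\cite{MP}, a positive answer implies the second brick-Brauer--Thrall conjecture, which predicts that an algebra with infinitely many bricks has infinitely many of the same dimension.

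In this article we answer both questions for the fibres of non-singular orders. Let $(R,\m)$ be a complete regular local ring of dimension $d\geq 1$ with algebraically closed residue field. A \emph{non-singular order} is an $R$-algebra which is free of finite rank over $R$ and has global dimension $d$. Its fibre is self-injective, and usually wild. Given a local ring $\Delta$ and an element $\pi\in\rad\Delta$ with $\pi\Delta=\Delta\pi$, put
\[
M_n(\Delta;\pi)=
\begin{pmatrix}
\Delta&\Delta&\cdots&\Delta\\
\pi\Delta&\Delta&\cdots&\Delta\\
\vdots&\ddots&\ddots&\vdots\\
\pi\Delta&\cdots&\pi\Delta&\Delta
\end{pmatrix}\subseteq M_n(\Delta).
\]

\begin{theorem}[see Theorem~\ref{main}]\label{intromain}
Let $\Lambda$ be a connected basic non-singular order with $n$ simple modules, and let $A=\Lambda/\m\Lambda$. The following are equivalent.
\begin{enumerate}
\item $A$ is $\tau$-tilting finite.
\item $A$ has finitely many bricks of each dimension.
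\item Every vector in $\ZZ^n$ is the $g$-vector of a two-term presilting complex over $A$.
\item $\Lambda\cong M_n(\Delta;\pi)$ for some $\Delta$ and $\pi\neq 0$.
\end{enumerate}
In this case the Nakayama permutation of $A$ is an $n$-cycle, and $A$ has $\binom{2n}{n}$ support $\tau$-tilting modules.
\end{theorem}

In dimension one, every connected basic hereditary order has the form $M_n(\Delta;\pi)$. The theorem says that $\tau$-tilting finiteness singles out the orders for which this structure theorem survives in higher dimension.

The proof uses central reduction in the opposite direction to~\cite{EJR}: we pass from $A$ up to $\Lambda$, where we can localize. A two-term presilting complex which vanishes in codimension one is zero. This forces $K_0(\projC_\Lambda)$ to be visible at a single prime divisor of the center (Section~\ref{codimone}). A depth argument and a perpendicular category then show that the indecomposable projective modules stay indecomposable along this divisor (Section~\ref{perp}), and this produces the element $\pi$ (Section~\ref{classification}).

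In Section~\ref{blocks} we turn to blocks. Hiramae and Kozakai~\cite{HK} proposed that $\tau$-tilting finiteness of a group algebra should be controlled by the hyperfocal subgroup, and proved this for semidirect products of an abelian $p$-group with an abelian $p'$-group. For non-principal blocks a different subgroup is needed. Let $B$ be a block with normal defect group $D$, inertial quotient $E$ and K\"ulshammer--Puig class $\alpha$. Its hyperfocal subgroup is $[D,E]$. We let $E_\alpha$ denote the subgroup of $E$ generated by the $\alpha$-regular elements.

\begin{theorem}[see Theorem~\ref{blocktheorem}]\label{introblocks}
Suppose that $p>|E|$, or that $D$ is abelian and every non-trivial cyclic direct factor of $[D,E]$ has order at least $|E|$. Then the following are equivalent.
\begin{enumerate}
\item $B$ is $\tau$-tilting finite.
\item $B$ is tilting-discrete.
\item $[D,E_\alpha]$ is cyclic.
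\end{enumerate}
\end{theorem}

The proof shows that these blocks are crossed products over a Brauer star algebra, with the same two-term tilting theory. In this range, therefore, the construction of wild examples in~\cite{EJR} becomes exhaustive once tensor products are replaced by crossed products. Applications to enveloping algebras and Cherednik algebras are given in Section~\ref{lie}.

We do not prove Demonet's conjecture for arbitrary algebras, and we do not classify all $\tau$-tilting finite blocks. Some hypothesis is needed in Theorem~\ref{introblocks}, as the alternating group $A_4$ in characteristic two shows.

The closest earlier work is that of Hiramae~\cite{Hi}. He detects $\tau$-tilting infiniteness of self-injective algebras from the Cartan matrix and the Nakayama permutation, and applies this to generalized symmetric groups by passing to coinvariant algebras. We borrow the passage to coinvariants. The transitivity of the Nakayama permutation in Theorem~\ref{intromain} is close to his criterion, so the main new point is the structure of $\Lambda$ when this permutation is non-trivial. Reduction and localization of silting complexes over module-finite algebras are studied in~\cite{Ei,IK}, and our induction arguments for blocks are of the kind used by Koshio and Kozakai~\cite{KK}.

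\section{Preliminaries}

Throughout, $k$ is an algebraically closed field, and modules are finitely generated right modules.

\subsection{Two-term silting complexes}

Let $\Gamma$ be an algebra which is module-finite over a complete local noetherian ring, with any residue field. A \emph{two-term} complex is a complex $X=(X^{-1}\xrightarrow{d_X}X^0)$ of projective $\Gamma$-modules, considered in the homotopy category. For two such complexes, $\Hom(X,Y[1])$ is the cokernel of
\begin{equation}\label{fmap}
\Hom(X^{-1},Y^{-1})\oplus\Hom(X^0,Y^0)\longrightarrow\Hom(X^{-1},Y^0),\qquad (a,b)\mapsto d_Ya-bd_X .
\end{equation}
We call $X$ \emph{rigid} if it is presilting, that is, if $\Hom(X,X[1])=0$. Its $g$-vector is its class $[X]\in K_0(\projC_\Gamma)$, and a class is called \emph{rigid} if it is the class of a rigid complex. A module of projective dimension at most one will be identified with its projective resolution.

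For finite-dimensional algebras we use the following facts from~\cite{AIR,DIJ,As}.
\begin{enumerate}
\item[(T1)] A rigid complex is determined by its class. If it is minimal, then its two terms have no common summand.
\item[(T2)] Every rigid complex is a summand of a two-term silting complex. The classes of the indecomposable summands of a basic two-term silting complex form a basis of $K_0(\projC_\Gamma)$. The cones spanned by different such bases have disjoint interiors.
\item[(T3)] Being $\tau$-tilting finite is equivalent to having finitely many bricks, to having finitely many torsion classes, and to having finitely many functorially finite torsion classes. In this case the cones cover $K_0(\projC_\Gamma)\otimes\mathbb R$, so that every class is rigid.
\end{enumerate}
In particular, quotients of $\tau$-tilting finite algebras are $\tau$-tilting finite. We also need the following result, which is used only for condition (2) of Theorem~\ref{intromain}.

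\begin{theorem}\cite{MP}\label{mp}
If a finite-dimensional $k$-algebra has a class which is not rigid, then it has infinitely many pairwise non-isomorphic bricks of the same dimension.
\end{theorem}

The next lemma is the well-known complete version of~\cite[Theorem 4.1]{EJR}. It shows that (T1) and (T2) hold for $\Gamma$ as well.

\begin{lemma}\label{reduction}
Let $\mathfrak n$ be the maximal ideal of the base ring of $\Gamma$. Reduction modulo $\mathfrak n$ is a bijection between the isomorphism classes of rigid complexes over $\Gamma$ and over $\Gamma/\mathfrak n\Gamma$. It preserves classes and direct sums.
\end{lemma}
\begin{proof}
Every two-term complex lifts, and by Nakayama's lemma \eqref{fmap} is surjective if and only if it is so modulo $\mathfrak n$. Let $X$ and $Y$ be minimal rigid complexes with isomorphic reductions. We may assume that they have the same terms and that $d_X\equiv d_Y$ modulo $\mathfrak n$. Since \eqref{fmap} is surjective, $d_X-d_Y=d_Ya-bd_X$ for some $a$ and $b$ which vanish modulo $\mathfrak n$. Thus $(1+b)d_X=d_Y(1+a)$, and $X\cong Y$.
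\end{proof}

\begin{lemma}\label{extend}
Suppose that the residue field is $k$ and that every class is rigid. Let $X$ be a rigid complex and let $w$ be any class. Then there are an integer $c\geq 0$ and a complex $X_1$ of class $w+c[X]$ such that $X\oplus X_1$ is rigid.
\end{lemma}
\begin{proof}
By Lemma~\ref{reduction} we may assume that $\Gamma$ is a finite-dimensional $k$-algebra. Let $Y$ be a two-term complex of class $w$. Form triangles
\[
Y\to Y'\to X^a\to Y[1],\qquad X^b\to Y''\to Y'\to X^b[1],
\]
whose last maps are given by bases of $\Hom(X,Y[1])$ and $\Hom(Y',X[1])$. Then $Y''$ is a two-term complex of class $w+(a+b)[X]$, and $\Hom(X,Y''[1])=0=\Hom(Y'',X[1])$.

Let $X_1$ be rigid of the same class. After adding a contractible complex it has the same terms as $Y''$, and the orbit of its differential is dense~\cite[Lemma 3.2]{EJR}. The two vanishing conditions are open, so they hold for $X_1$.
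\end{proof}

\subsection{Non-singular orders}\label{orders}

From now until the end of Section~\ref{classification}, $(R,\m)$ is a complete regular local ring of dimension $d\geq1$ with residue field $k$, and $\Lambda$ is a connected basic non-singular $R$-order. We write $P_i=e_i\Lambda$, for $i\in\ZZ/n$, for its indecomposable projective modules, and $Z$ for its center. The following facts can be found in~\cite{BH} and~\cite[\S2]{IW}.
\begin{enumerate}
\item[(O1)] $\Lambda$ is prime, and $Z$ is a complete local normal domain.
\item[(O2)] For a prime $\q$ of $R$, the ring $\Lambda_\q$ has global dimension $\operatorname{ht}\q$. A $\Lambda_\q$-module is projective if and only if it is free over $R_\q$.
\item[(O3)] A local ring of finite global dimension which is module-finite and torsion-free over $R$ is free over $R$ (see also~\cite{Va}).
\end{enumerate}
By (O2), the functor
\[
\nu=\Hom_R(\Hom_\Lambda(-,\Lambda),R)
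\]
permutes the $P_i$. Modulo $\m$ it induces the Nakayama permutation of $\Lambda/\m\Lambda$.

For a height one prime $\p$ of $Z$, the completion $\hat\Lambda_\p$ is a hereditary order in a central simple algebra. We recall its structure from~\cite[\S39]{Re}. Let $r_\p$ be its number of simple modules. Its indecomposable projective modules all have the same rank, and they can be labelled $Q_a$, for $a\in\ZZ/r_\p$, so that $\rad Q_a\cong Q_{a+1}$. Every module is the direct sum of a projective module and a torsion module.

The functor $\nu$ commutes with completion at $\p$, and
\begin{equation}\label{nuQ}
\nu Q_a\cong Q_{a+1}.
\end{equation}
Indeed, put $L=\Hom(Q_a,\hat\Lambda_\p)$. The dual lattice of $\rad L$ is an indecomposable projective module which contains $\nu Q_a$, with quotient $Q_a/\rad Q_a$.

Put $K=K_0(\projC_\Lambda)$ and $K_\p=K_0(\projC_{\hat\Lambda_\p})$, and let $K^\circ$ and $K_\p^\circ$ be the subgroups of classes of rank zero. These have ranks $n-1$ and $r_\p-1$. By (O2), every $\Lambda$-module has a class in $K$.

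\section{Rigid complexes in codimension one}\label{codimone}

\begin{lemma}\label{purity}
Let $X$ be a rigid complex over $\Lambda$ whose class has non-negative rank.
\begin{enumerate}
\item $X$ is a module of projective dimension at most one. Its associated primes in $Z$ have height at most one.
\item If the rank is zero, then this module is torsion.
\item If $[X]$ maps to zero in $K_\p$ for every height one prime $\p$, then $X=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over the simple artinian quotient ring of $\Lambda$, a rigid complex is concentrated in a single degree. So $H^{-1}(X)$ is torsion, and hence zero, and in rank zero $H^0(X)$ is torsion too. The module $H^0(X)$ has projective dimension at most one over $R$, which gives the statement on associated primes.

In (3), the rigid complex $\hat X_\p$ vanishes for every $\p$, by (T1). So $X$ is a torsion module without associated primes.
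\end{proof}

For the rest of this section, and in the next one, we assume
\begin{equation}\label{hyp}
n\geq2\text{ and every element of $K$ is rigid.}\tag{$*$}
\end{equation}

\begin{proposition}\label{oneprime}
The functor $\nu$ permutes the $P_i$ transitively. There is a height one prime $\p$ of $Z$ with $r_\p=n$, and $r_{\p'}=1$ for all the others. The map $K\to K_\p$ is injective, and it restricts to an isomorphism $K^\circ\to K^\circ_\p$.
\end{proposition}
\begin{proof}
By Lemma~\ref{purity}(3), the map $K^\circ\to\prod_\p K^\circ_\p$ is injective.

The group $K_\p^\circ$ is generated by the classes $[Q_a]-[Q_{a+1}]$ of the simple $\hat\Lambda_\p$-modules. Any non-zero finitely generated $\Lambda$-submodule of such a simple module is annihilated by $\p$ and has that simple module as its completion. Its class therefore maps to $[Q_a]-[Q_{a+1}]$ at $\p$, and to zero at all other height one primes. It follows that $r_\p>1$ for only finitely many $\p$, and that there is a $\nu$-equivariant isomorphism
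\[
K^\circ\cong\bigoplus_\p K_\p^\circ .
\]

By \eqref{nuQ}, the right hand side contains no non-zero vector fixed by $\nu$. Two different orbits of $\nu$ on the $P_i$ would give such a vector. Hence $\nu$ acts as an $n$-cycle, and it has a primitive $n$-th root of unity as an eigenvalue on $K^\circ$. This eigenvalue occurs on some $K^\circ_\p$, so $n$ divides $r_\p$. Since $\sum_\p(r_\p-1)=n-1$, the proposition follows.
\end{proof}

From now on $\p$ denotes this particular prime.

\section{Projective modules along the divisor}\label{perp}

So far, the completion of $P_i$ at $\p$ could involve several of the $Q_a$. We now exclude this.

\begin{proposition}\label{indec}
Under the assumption \eqref{hyp}, we can choose the labels so that $P_i$ has completion $Q_i$ at $\p$ for every $i\in\ZZ/n$.
\end{proposition}
\begin{proof}
\emph{Step 1: a torsion module $X$ and a torsion-free module $U$.}
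Let $X$ be a basic rigid complex of rank zero with as many indecomposable summands as possible. By Lemma~\ref{purity} it is a torsion module, so the classes of its summands lie in $K^\circ$. They are linearly independent by (T2), and Lemma~\ref{extend} shows that there are $n-1$ of them.

Form Bongartz's universal extension
\begin{equation}\label{bongartz}
0\to\Lambda\to T\to X^c\to0,\qquad \Ext^1(X,T)=0 .
\end{equation}
Then $X\oplus T$ is rigid, and $T$ has positive rank. By (T2) we get $T\cong T_0^m\oplus X'$, where $T_0$ is indecomposable, $m\geq1$ and $X'\in\operatorname{add}X$.

As $\hat T_\p$ is not torsion, it has an indecomposable projective summand $Q$, and $\Ext^1(\hat X_\p,Q)=0$. By Proposition~\ref{oneprime}, we can add an element of $K^\circ$ to $[P_1]$ so as to obtain a class with image $t[Q]$ in $K_\p$, for some $t\geq1$. Let $U$ be the rigid complex with this class. It is a module of projective dimension at most one.

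By (T1) we have $\hat U_\p\cong Q^t$. At every other height one prime, $U$ is projective and $X$ vanishes. So $U$ is torsion-free by Lemma~\ref{purity}(1), and both $\Hom(X,U)$ and $\Ext^1(X,U)$ vanish in codimension one.

\emph{Step 2: $U$ is projective in codimension two.}
Let $\q$ be a prime of $R$ of height two, and let $U'$ be the reflexive hull of $U_\q$. It is free over $R_\q$, and hence projective over $\Lambda_\q$.

The quotient $U'/U_\q$ has finite length. It is therefore the localization of a $\Lambda$-module annihilated by a power of $\q$. The class of that module vanishes at all height one primes, so it is zero in $K$ by Proposition~\ref{oneprime}. Consequently $U'$ and $U_\q$ have the same class. After completion they are both rigid, so they become isomorphic by (T1). Thus $U_\q$ is projective.

\emph{Step 3: $\Hom(X,U)=0=\Ext^1(X,U)$.}
These two groups are the cohomology of the Hom complex $F$ between the projective resolutions of $X$ and $U$. This is a complex of free $R$-modules in degrees $-1,0,1$. Suppose that it is not exact, and let $\q$ be minimal in the support of its cohomology. By Step 1, $\operatorname{ht}\q\geq2$.

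If $\operatorname{ht}\q\geq3$, then the acyclicity lemma shows that $F_\q$ is a free resolution of length two of a non-zero module of finite length. This contradicts the Auslander--Buchsbaum formula.

If $\operatorname{ht}\q=2$, then by Step 2 the complex $F_\q$ is homotopy equivalent to a single map between free $R_\q$-modules. This map is bijective in codimension one, so its determinant is a unit. This is again a contradiction.

\emph{Step 4: the perpendicular category.}
Let $\W$ be the category of modules $W$ with $\Hom(X,W)=0=\Ext^1(X,W)$. Since $X$ has projective dimension at most one, $\W$ is closed under kernels, cokernels and extensions~\cite[\S1]{GL}. We describe it by the usual construction.

Let $T_1\subseteq T_0$ be the sum of the images of all maps $X\to T_0$, and put $G=T_0/T_1$. As $T_1$ is a quotient of some $X^a$, we have $\Ext^1(X\oplus T_0,T_1)=0$. It follows that $G\in\W$, and that $C=\End(G)$ is a quotient of $\End(T_0)$. In particular $C$ is local.

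For $W\in\W$ we have $\Hom(T_1,W)=0$. So $\Hom(G,W)=\Hom(T_0,W)$, and $\Ext^1(G,W)$ embeds into $\Ext^1(T_0,W)$. Applying $\Hom(-,W)$ to \eqref{bongartz} now gives
\begin{equation}\label{generator}
\Ext^1(G,W)=0\qquad\text{and}\qquad W\cong\Hom(G,W)^m\ \text{ as $R$-modules.}
\end{equation}
Hence $G$ is a projective generator of $\W$, and $\W\simeq\modC_C$.

\emph{Step 5: $G$ is a projective $\Lambda$-module.}
By Step 3, $U$ lies in $\W$. Let $0\to N\to G^a\to U\to0$ be its projective cover in $\W$. For $W\in\W$, the group $\Ext^1(N,W)$ embeds into $\Ext^2_\Lambda(U,W)=0$. So $N$ corresponds to a free $C$-module.

Since $\Ext^1(U,U)=0$, every map $N\to U$ extends to $G^a$. It therefore lands in the radical of $U$, taken in $\W$. As $N$ is free, this forces $N=0$. Thus $U\cong G^a$.

It follows that $G$ is torsion-free and has projective dimension at most one. Together with \eqref{generator}, this gives $\Ext^i_\Lambda(G,W)=0$ for all $i\geq1$ and all $W\in\W$. Extension groups in $\W$ can therefore be computed over $\Lambda$, and $C$ has finite global dimension. By (O3), $C$ is free over $R$. By \eqref{generator}, so is $G\cong C^m$. Hence $G$ is projective by (O2).

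\emph{Step 6: conclusion.}
The module $G$ is indecomposable, so it is one of the $P_i$. Its completion at $\p$ is $Q^s$ for some $s\geq1$. Using the transitivity of $\nu$ and \eqref{nuQ}, we can choose the labels so that $[P_i]$ maps to $s[Q_i]$ for all $i$. Since $K^\circ\to K^\circ_\p$ is surjective, $s=1$.
\end{proof}

\section{The classification}\label{classification}

\begin{proposition}\label{normal}
Assume \eqref{hyp}, and put $I=\Lambda\cap\rad\hat\Lambda_\p$. Then $\Lambda/I$ is a product of $n$ local rings. Moreover $\Lambda\cong M_n(\Delta;\pi)$, where $\Delta=e_1\Lambda e_1$ and $\pi\neq0$.
\end{proposition}
\begin{proof}
By (T1), the minimal rigid complex of class $[P_i]-[P_{i+1}]$ has the form $P_{i+1}\to P_i$. It is given by left multiplication with some $x_i\in e_i\Lambda e_{i+1}$. The inclusion $\rad Q_i\to Q_i$ is rigid because $n\geq2$. So by (T1) and Proposition~\ref{indec}, it is the completion of our complex at $\p$. At every other height one prime, our complex vanishes.

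Put $x=\sum_ix_i\in\rad\Lambda$. Then $x\hat\Lambda_\p=\rad\hat\Lambda_\p$, and $x$ is a unit at the other height one primes. Left and right multiplication by $x$ have the same determinant on the central simple quotient ring of $\Lambda$. Comparing colengths, we get $\hat\Lambda_\p x=\rad\hat\Lambda_\p$ as well.

Both $\Lambda/x\Lambda$ and $\Lambda/\Lambda x$ have projective dimension one over $R$. So $\p$ is their only associated prime, and they embed into their completions at $\p$. This shows that
\[
x\Lambda=I=\Lambda x .
\]
Since $e_i\hat\Lambda_\p=Q_i$, the ideal $I$ contains $e_i\Lambda e_j$ for all $i\neq j$. This proves the first assertion.

Let $x_{ij}=x_ix_{i+1}\cdots x_{j-1}$ be the product along the shortest directed path from $i$ to $j$, with $x_{ii}=e_i$. For $i\neq j$ we have
\[
e_i\Lambda e_j=x_i\cdot e_{i+1}\Lambda e_j=e_i\Lambda e_{j-1}\cdot x_{j-1},
\]
and therefore
\[
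e_i\Lambda e_j=x_{ij}\cdot e_j\Lambda e_j=e_i\Lambda e_i\cdot x_{ij}.
\]
Put $\pi=x_1\cdots x_n$. Since $x^n\Lambda=\Lambda x^n$, we have $\pi\Delta=\Delta\pi$. The element $x$ is invertible in the quotient ring. For $1\leq i,j\leq n$, the map $\lambda\mapsto x^{i-1}\lambda x^{1-j}$ identifies $e_i\Lambda e_j$ with $\Delta$ if $i\leq j$, and with $\pi\Delta$ if $i>j$. These maps are compatible with multiplication.
\end{proof}

Let $N_n$ be the path algebra of the oriented $n$-cycle modulo the paths of length $n$. It has $\binom{2n}{n}$ support $\tau$-tilting modules~\cite{Ad}.

\begin{proposition}\label{nakayama}
If $\Lambda=M_n(\Delta;\pi)$, then the basic two-term silting complexes over $\Lambda$ and over $N_n$ have the same cones of $g$-vectors.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_{n-1}$ be the matrix units just above the diagonal, and let $x_n$ be $\pi$ times the matrix unit in position $(n,1)$. In $N_n$ we use the same letters for the arrows. Define $x_{ij}$ as before. Over both rings, $\Hom(P_j,P_i)$ is generated by $x_{ij}$, as a left module over $\End(P_i)$ and also as a right module over $\End(P_j)$.

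Every indecomposable rigid complex over $N_n$ is one of
\[
P_i,\qquad P_j[1],\qquad X_{ij}=(P_j\xrightarrow{x_{ij}}P_i)\quad(i\neq j).
\]
These complexes make sense over $\Lambda$ too. By \eqref{fmap}, $\Hom(X_{ij},X_{i'j'}[1])$ vanishes over $N_n$ exactly when one of the identities of paths
\[
x_{i'j}=x_{i'i}\,x_{ij}\qquad\text{or}\qquad x_{i'j}=x_{i'j'}\,x_{j'j}
\]
holds. Either identity makes \eqref{fmap} surjective over $\Lambda$. The same argument applies to stalk complexes, omitting the identity which involves the missing term.

Thus every basic two-term silting complex over $N_n$ gives one over $\Lambda$ with the same cone. These cones cover $\mathbb R^n$, so by (T2) there are no others.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be a connected basic non-singular order with $n$ simple modules, and let $A=\Lambda/\m\Lambda$. The following are equivalent.
\begin{enumerate}
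\item $A$ is $\tau$-tilting finite.
\item $A$ has finitely many bricks of each dimension.
\item Every element of $K_0(\projC_A)$ is rigid.
\item $\Lambda\cong M_n(\Delta;\pi)$ for a local ring $\Delta$ and some $0\neq\pi\in\rad\Delta$ with $\pi\Delta=\Delta\pi$.
\end{enumerate}
If they hold, then the Nakayama permutation of $A$ is an $n$-cycle, and $A$ has the same cones of $g$-vectors as $N_n$.
\end{theorem}
\begin{proof}
For $n=1$ all four conditions hold, so let $n\geq2$. By (T3), condition (1) implies both (2) and (3). By Theorem~\ref{mp}, (2) implies (3). In view of Lemma~\ref{reduction}, Proposition~\ref{normal} shows that (3) implies (4), and Proposition~\ref{nakayama} shows that (4) implies (1). The last sentence follows from Propositions~\ref{oneprime} and~\ref{nakayama}.
\end{proof}

\section{Blocks of group algebras}\label{blocks}

In this section $k$ has characteristic $p$. By a theorem of K\"ulshammer~\cite{Ku}, a block with normal defect group $D$ is Morita equivalent to
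\[
B=kD\rtimes_\alpha E=\bigoplus_{g\in E}kD\cdot u_g .
\]
Here the inertial quotient $E$ is a $p'$-group acting faithfully on $D$, and hence on $D/\Phi(D)$. The units $u_g$ span the twisted group algebra $k_\alpha E$.

An element $g\in E$ is \emph{$\alpha$-regular} if $u_g$ commutes with $u_h$ for all $h\in C_E(g)$. The center of $k_\alpha E$ has a basis consisting of one element $\sum_{h}c_hu_h$ for each regular conjugacy class, where $h$ runs over the class and all $c_h$ are non-zero. In particular, the number $l$ of simple $B$-modules is the number of regular classes. Let $E_\alpha$ be the normal subgroup generated by the regular elements, and put
\[
H=[D,E_\alpha].
\]

Recall that a symmetric algebra is \emph{tilting-discrete} if, for every $m$, it has only finitely many basic tilting complexes concentrated in degrees $-m,\dots,0$. This property is a derived invariant, and it implies that mutation is transitive~\cite{Ai}. By~\cite[Theorem 2.4]{AM}, it holds as soon as $\End(T)$ is $\tau$-tilting finite for every $T$ obtained from the algebra by iterated left mutation.

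\subsection{The action on the Frattini quotient}

Consider the following condition.
\begin{equation}\label{large}
\begin{gathered}
\text{Either $p>|E|$, or $D$ is abelian and every non-trivial}\\
\text{cyclic direct factor of $[D,E]$ has order at least $|E|$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{frattini}
If \eqref{large} holds and $B$ is $\tau$-tilting finite, then $[D/\Phi(D),E_\alpha]$ is cyclic.
\end{proposition}
\begin{proof}
We may assume that $l\geq2$. Let $V=k\otimes_{\mathbb F_p}D/\Phi(D)$, let $S$ be the completed symmetric algebra of $V$, and put $\Lambda=S\rtimes_\alpha E$. Since $E$ acts faithfully, $\Lambda$ is prime with center $Z=S^E$. Since $|E|$ is invertible, it is a non-singular order over a Noether normalization of $Z$. Let $\mathfrak n$ be the maximal ideal of $Z$.

We claim that $\Lambda/\mathfrak n\Lambda$ is a quotient of $B$. Each $v\in V$ is a root of the polynomial $\prod_{g\in E}(t-g(v))$, so $v^{|E|}\in\mathfrak nS$.

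If $p>|E|$, it follows that $S/\mathfrak nS$ is an $E$-equivariant quotient of $S/(v^p\mid v\in V)\cong k[D/\Phi(D)]$. In the second case of \eqref{large}, write $D$ as the product of $C_D(E)$ and $E$-stable homocyclic subgroups of $[D,E]$. Then $kD$ is equivariantly isomorphic to a quotient of $S$. The kernel is generated by powers of invariant vectors and by powers $v^q$ with $q\geq|E|$, so it lies in $\mathfrak nS$. This proves the claim.

By Lemma~\ref{reduction}, applied over $Z$, the basic order of $\Lambda$ satisfies \eqref{hyp}. So Proposition~\ref{normal} gives a height one prime $\p$ of $Z$ such that, for $I=\Lambda\cap\rad\Lambda_\p$, the ring $\Lambda/I$ is a product of $l$ rings with one simple module each.

By Maschke's theorem for crossed products, $\rad\Lambda_\p=\rad(S_\p)\Lambda_\p$. Hence
\[
I=\bigoplus_{g\in E}\mathfrak a\,u_g,
\]
where $\mathfrak a$ is the intersection of the primes of $S$ lying over $\p$. As $S$ is factorial, $\mathfrak a$ is a proper principal ideal.

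In each factor of $\Lambda/I$, a central idempotent of $k_\alpha E$ becomes $0$ or $1$ modulo the radical, and so it becomes $0$ or $1$. The center of $k_\alpha E$ is therefore central in $\Lambda/I$. If $z=\sum_hc_hu_h$ is the basis element attached to a regular class, then
\[
zv-vz=\sum_hc_h\,(h(v)-v)\,u_h\in I\qquad\text{for all }v\in V .
\]
Thus $h(v)-v\in\mathfrak a$ for every regular $h$. A proper principal ideal of $S$ contains at most one linear form up to scalars, so $\dim[V,E_\alpha]\leq1$.
\end{proof}

\subsection{Crossed products}

Suppose now that $[D/\Phi(D),E_\alpha]$ is cyclic. By coprime action, $E_\alpha$ acts faithfully on this group, while $E$ acts on it through an abelian group. Hence $E_\alpha$ is cyclic and central in $E$.

If $g$ is central and regular, then $u_g$ is central in $k_\alpha E$. It follows that all elements of $E_\alpha$ are regular, and that $l=|E_\alpha|$. After rescaling, the $u_g$ with $g\in E_\alpha$ form a group. So $B$ contains the group algebra
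\[
b=k[H\rtimes E_\alpha].
\]
Moreover $B=\bigoplus_\gamma bw_\gamma$, where $\gamma$ runs over the cosets of $H\rtimes E_\alpha$ in $D\rtimes E$, and the $w_\gamma$ are units. These units normalize $b$ and act trivially on $b/\rad b=kE_\alpha$.

The simple $k_\alpha E$-modules are distinguished by their central characters on $E_\alpha$. Hence $-\otimes_bB$ sends the $l$ indecomposable projective $b$-modules to multiples of the $l$ indecomposable projective $B$-modules. In particular it induces an isomorphism of real Grothendieck groups.

\begin{lemma}\label{clifford}
Suppose that $[D/\Phi(D),E_\alpha]$ is cyclic.
\begin{enumerate}
\item If $B$ is $\tau$-tilting finite, then so is $b$.
\item If $b$ is tilting-discrete, then so is $B$, and they have the same number of support $\tau$-tilting modules.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (T1), conjugation by $w_\gamma$ fixes every rigid complex over $b$. So it fixes every functorially finite torsion class $\mathcal T\subseteq\modC_b$. The $B$-modules whose restriction lies in $\mathcal T$ form a torsion class $\mathcal T'$, and
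\[
M\in\mathcal T\iff M\otimes_bB\in\mathcal T' .
\]
Thus $\mathcal T\mapsto\mathcal T'$ is injective, and (T3) applies.

(2) Every tilting complex over $b$ is reached from $b$ by mutations. By induction, its indecomposable summands are fixed by all $w_\gamma$. For tilting complexes $T$ and $T'$ over $b$ we therefore have
\[
\Hom(T\otimes_bB,\,T'\otimes_bB[i])\cong\bigoplus_\gamma\Hom(T,T'[i]).
\]
So induction sends tilting complexes to tilting complexes, and it preserves and reflects their partial order.

Fix $T$. There are finitely many basic tilting complexes which are two-term relative to $T$, and their cones cover the real Grothendieck group. Their inductions are two-term relative to $T\otimes_bB$, and their cones cover the real Grothendieck group too. By (T2), up to multiplicities of summands, there are no other two-term tilting complexes relative to $T\otimes_bB$.

In particular $\End(T\otimes_bB)$ is $\tau$-tilting finite, and every left mutation of an induced tilting complex is again induced, up to multiplicities. The criterion of~\cite{AM} now shows that $B$ is tilting-discrete. Taking $T=b$ gives the last assertion.
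\end{proof}

\begin{theorem}\label{blocktheorem}
Let $B$ be a block with normal defect group $D$.
\begin{enumerate}
\item If $[D,E_\alpha]$ is cyclic, then $B$ is tilting-discrete. It has $l=|E_\alpha|$ simple modules and $\binom{2l}{l}$ support $\tau$-tilting modules.
\item If \eqref{large} holds and $B$ is $\tau$-tilting finite, then $[D,E_\alpha]$ is cyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $H$ is cyclic, then so is its image $[D/\Phi(D),E_\alpha]$. The algebra $b$ is then either $k$ or a Brauer star algebra with $l$ edges. It is tilting-discrete by~\cite{Ai}, and it has $\binom{2l}{l}$ support $\tau$-tilting modules by~\cite{Ad}. Now apply Lemma~\ref{clifford}(2).

(2) By Proposition~\ref{frattini}, the group $[D/\Phi(D),E_\alpha]$ is cyclic. If $D$ is abelian, then $D=H\times C_D(E_\alpha)$. So this group is isomorphic to $H/\Phi(H)$, and we are done.

Otherwise $p>|E|$. By Lemma~\ref{clifford}(1), $b$ is $\tau$-tilting finite. The group $E_\alpha$ acts faithfully on $H$, so we can apply Proposition~\ref{frattini} to $b$, with trivial cocycle. This shows that $[H/\Phi(H),E_\alpha]$ is cyclic. By coprime action $[H,E_\alpha]=H$, so $H$ is cyclic.
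\end{proof}

Since tilting-discrete algebras are $\tau$-tilting finite, this proves Theorem~\ref{introblocks}. Tilting-discreteness is a derived invariant, so we also obtain the following.

\begin{corollary}
Consider a block with abelian defect group $D$ which is derived equivalent to its Brauer correspondent, as predicted by Brou\'e's conjecture. If \eqref{large} holds, then the block is tilting-discrete if and only if $[D,E_\alpha]$ is cyclic.
\end{corollary}

\begin{example}
Let $p$ be odd, and let $E=C_2^3$ act on $D=C_p^3$ by inverting the coordinates separately. Let $\alpha$ be inflated from the non-trivial class of the first two factors of $E$. Then $E_\alpha$ is the third factor, so $B$ is tilting-discrete with two simple modules. Its hyperfocal subgroup is nevertheless all of $D$.

On the other hand, for $p=2$ the algebra $kA_4$ is $\tau$-tilting finite~\cite{EJR}, although $[D,E_\alpha]$ is a Klein four group. So \eqref{large} cannot be omitted from Theorem~\ref{blocktheorem}(2).
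\end{example}

\section{Enveloping algebras and Cherednik algebras}\label{lie}

Let $\mathcal U$ be a $k$-algebra which is free of finite rank over a central polynomial subring $\mathcal O$ in $d\geq1$ variables, and which has global dimension at most $d$. Its completion at a maximal ideal $\m$ of $\mathcal O$ is a product of connected non-singular orders. Since $\m$ annihilates every extension between non-isomorphic simple modules, the fibres of these orders are the blocks of $\mathcal U/\m\mathcal U$. So Theorem~\ref{main} applies to each of these blocks.

\begin{corollary}
Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra in characteristic $p$, let $\chi\in\mathfrak g^*$, and let $A$ be a block of the reduced enveloping algebra $u_\chi(\mathfrak g)$.
\begin{enumerate}
\item Either $A$ has infinitely many bricks of some dimension, or it has exactly $2$ or $\binom{2p}{p}$ support $\tau$-tilting modules.
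\item If $\operatorname{tr}\operatorname{ad}x=0$ for all $x\in\mathfrak g$, then $A$ is $\tau$-tilting finite if and only if it has only one simple module.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $\mathfrak g\neq0$. The enveloping algebra has global dimension $\dim\mathfrak g$ and is free over its $p$-center, with fibres $u_\chi(\mathfrak g)$. The Nakayama permutation of $u_\chi(\mathfrak g)$ is given, up to inversion, by tensoring with the character $\operatorname{tr}\operatorname{ad}$~\cite[Chapter 5]{SF}. Its cycles therefore have length $1$ or $p$, and they have length $1$ in case (2).
\end{proof}

\begin{corollary}
A block of a restricted rational Cherednik algebra over $\mathbb C$ either has only one simple module, or has infinitely many bricks of some dimension.
\end{corollary}
\begin{proof}
Let $W\subseteq\mathrm{GL}(\mathfrak h)$ be the reflection group. The rational Cherednik algebra at $t=0$ is free over the central polynomial ring $\mathbb C[\mathfrak h]^W\otimes\mathbb C[\mathfrak h^*]^W$, and it has global dimension at most $2\dim\mathfrak h$~\cite{EG}. The restricted algebra is its fibre at the origin. This fibre is symmetric~\cite{BGS}, so its Nakayama permutation is trivial.
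\end{proof}

\end{document}
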